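# An elementary proof of the large deviation principle for Bures–Wasserstein barycenters

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Jaffe–Santoro large deviation principle for empirical Bures–Wasserstein barycenters using only Markov's inequality, the weak law of large numbers, compactness and convexity. The proof works in every dimension, needs a weaker regularity hypothesis, and gives a formula for the rate function that is also valid at singular covariances. Singular covariances cannot always be discarded: in infinite dimensions, the formulation on the cone of injective covariances can fail. We derive that formulation in every case in which it is true.

## 1. Background and results

Let $\mathcal H$ be a real separable Hilbert space. Let $\mathbb K$ be the set of non-negative trace-class operators on $\mathcal H$, and let $\mathbb K_+$ be the set of injective ones. We call the other elements of $\mathbb K$ *singular*. The Bures–Wasserstein metric $\Pi$ is given by
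$$
\Pi^2(N,\Sigma)=\operatorname{tr}N+\operatorname{tr}\Sigma-2f_\Sigma(N),\qquad f_\Sigma(N)=\operatorname{tr}(\Sigma^{1/2}N\Sigma^{1/2})^{1/2}.
$$
Put $r(\Sigma)=\Pi(\Sigma,0)=\sqrt{\operatorname{tr}\Sigma}$. Let $\Sigma,\Sigma_1,\Sigma_2,\dots$ be i.i.d. with law $P$. The empirical barycenter $M_n$ minimizes $\sum_{i\le n}\Pi^2(\cdot,\Sigma_i)$ over $\mathbb K$.

A large deviation principle (LDP) with good rate function $J$ means that $J$ has compact sublevel sets and that, for closed $F$ and open $U$,
$$
\limsup_n\tfrac1n\log\mathbb P(M_n\in F)\le-\inf_FJ,\qquad \liminf_n\tfrac1n\log\mathbb P(M_n\in U)\ge-\inf_UJ .
$$

### Previous work

Jaffe and Santoro [1] make two assumptions.

- **(E)** $\mathbb Ee^{\lambda r(\Sigma)}<\infty$ for all $\lambda>0$.
- **(R)** There are $R\in\mathbb K_+$ and measurable $c,C>0$ such that $c(\Sigma)R\preceq\Sigma\preceq C(\Sigma)R$ a.s. and $\mathbb EC(\Sigma)<\infty$.

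For $M\in\mathbb K_+$, let $\mathbb S_M$ be the Hilbert space of symmetric operators with inner product $\langle A,B\rangle_M=\operatorname{tr}(AMB)$. Let $t_M^\Sigma=M^{-1/2}(M^{1/2}\Sigma M^{1/2})^{1/2}M^{-1/2}$. Their main theorem is an LDP for $M_n$ with good rate function
$$
I_P(M)=\sup_{A\in\mathbb S_M}\Big(\operatorname{tr}(AM)-\log\mathbb E\exp\operatorname{tr}(AMt_M^\Sigma)\Big).
$$
It is stated on $\mathbb K$ in [1, §1.2], and on $\mathbb K_+$, where this formula is defined, in [1, Theorem 3.1].

Their proof uses the contraction principle and four substantial inputs:

1. Sanov's theorem in the $W_1$ topology [4].
2. A $W_1$-continuity theorem for the barycenter map [1, Theorem 2.1].
3. The fixed-point characterization of barycenters in infinite dimensions [3].
4. Duality for relative entropy projections in Hilbert space [1, Proposition 3.1].

Jaffe [2] extends the same route to more general metric spaces, leaving the rate function as an entropy projection. I know of no other proof.

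### What is new

**Theorem A.** *Assume* (E) *and $P(\mathbb K_+)=1$. Then $M_n$ exists, is a.s. unique, and satisfies the LDP in $(\mathbb K,\Pi)$ with good rate function*
$$
J(M)=\sup_{N\in\mathbb K,\ \lambda\ge0}\ -\log\mathbb E\exp\Big(\lambda\big[\Pi^2(N,\Sigma)-\Pi^2(M,\Sigma)\big]\Big).\tag{1}
$$
*Moreover, $J=I_P$ on $\mathbb K_+$.*

The proof, in §§2–4, uses none of the four inputs and no other large deviation theorem. A barycenter must beat every competitor $N$, and (1) is the best Chernoff bound that this yields. For the lower bound we fix a large $\lambda$ and tilt $P$ using the best competitor. That competitor is then exactly the barycenter of the tilted law.

The second theorem determines when the state space can be reduced to $\mathbb K_+$.

**Theorem B.** *Assume* (E) *and* (R). *Let* $(\ast)$ *be the statement that $M_n$ satisfies the LDP in $(\mathbb K_+,\Pi)$ with good rate function $I_P$.*

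*(a) $M_n\in\mathbb K_+$ a.s., and $(\ast)$ holds if and only if $J=\infty$ on $\mathbb K\setminus\mathbb K_+$.*

*(b) $(\ast)$ holds if $\dim\mathcal H<\infty$. More generally, it holds if $\mathbb Ee^{\varepsilon\sqrt{C(\Sigma)}}<\infty$ for some $\varepsilon>0$.*

*(c) If $\dim\mathcal H=\infty$, then $(\ast)$ can fail for a boundedly supported $P$. Even its upper bound can fail.*

So in infinite dimensions the literal wording of [1, Theorem 3.1] needs a correction. Its proof treats the barycenter map as $\mathbb K_+$-valued, whereas [1, Corollary 2.1] gives only a $\mathbb K$-valued map. Theorem A supplies the correct statement, and by (a) it implies the literal statement whenever the latter is true.

**Credit for ingredients.** The upper bound combines Chernoff's bound with Wald's covering argument [8], and the change of measure is Cramér's. For large deviations of M-estimators in general, see [9, 10]. Weak compactness is also used in [1, 2], and the convexity of $\Pi^2(\cdot,\Sigma)$ is known [6, 7]. Injectivity of barycenters under (R) is stated in [3]. Lemma 3 uses the averaging step of the Procrustes iteration [6, 11]. The counterexample refines Zemel's construction of singular barycenters [5]. Everything needed is proved below.

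**Notation.** We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms, and $uv^*$ for the operator $h\mapsto\langle v,h\rangle u$. We use the standard facts
$$
\|AB\|_1\le\|A\|_2\|B\|_2,\qquad \|A\|_1=\|A^*\|_1=\max_{\|U\|\le1}\operatorname{tr}(U^*A).
$$
The quantity $\|V^*W\|_1=\operatorname{tr}(W^*VV^*W)^{1/2}=\operatorname{tr}(V^*WW^*V)^{1/2}$ depends only on $VV^*$ and $WW^*$. Hence
$$
f_{VV^*}(WW^*)=\|V^*W\|_1.\tag{2}
$$

## 2. A convex loss on a locally compact space

Trace can be lost in weak limits, so we record it as a separate coordinate. Let
$$
X=\{(N,\tau):N\in\mathbb K,\ \tau\ge\operatorname{tr}N\},\qquad \phi_\Sigma(N,\tau)=\tau-2f_\Sigma(N).
$$
Give the convex set $X$ the metrizable topology of convergence of $\tau$ and of the matrix entries of $N$ in an orthonormal basis. The choice of basis is irrelevant, since $\|N\|\le\tau$. The sets $X_\rho=\{\tau\le\rho\}$ are compact, by a diagonal argument and Fatou's lemma. In particular, $X$ is locally compact.

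Identify $N\in\mathbb K$ with $(N,\operatorname{tr}N)\in X$. Then $\phi_\Sigma(N)=\Pi^2(N,\Sigma)-\operatorname{tr}\Sigma$.

**Lemma 1.**

*(a) $\phi_\Sigma$ is continuous on $X$, and $|\phi_\Sigma(N,\tau)-\tau|\le2r(\Sigma)\sqrt\tau$.*

*(b) $X$ induces the $\Pi$-topology on $\mathbb K$.*

*(c) $\phi_\Sigma$ is convex. For $x\ne y$ in $X$ there is $z\in X$ such that $\phi_\Sigma(z)<\frac12(\phi_\Sigma(x)+\phi_\Sigma(y))$ for all $\Sigma\in\mathbb K_+$.*

*Proof.* (a) By (2),
$$
|f_\Sigma(N)-f_{\Sigma'}(N)|\le\|\Sigma^{1/2}-\Sigma'^{1/2}\|_2\sqrt\tau .
$$
Taking $\Sigma'=0$ gives the bound. Taking spectral truncations of $\Sigma$ shows that, on each $X_\rho$, $f_\Sigma$ is a uniform limit of continuous functions of finitely many matrix entries.

(b) If $N_k\to N$ in $X$, with all terms in $\mathbb K$, then $\Pi^2(N_k,N)=\phi_N(N_k)-\phi_N(N)\to0$. Conversely, $\Pi(N_k,N)\to0$ implies $\phi_\Sigma(N_k)\to\phi_\Sigma(N)$ for every $\Sigma$. The choices $\Sigma=0$ and $\Sigma=hh^*$ give $\operatorname{tr}N_k\to\operatorname{tr}N$ and $\langle h,N_kh\rangle\to\langle h,Nh\rangle$.

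(c) Let $x=(N,\tau)$ and $y=(N',\tau')$. Put $A=\Sigma^{1/2}N\Sigma^{1/2}$ and $B=\Sigma^{1/2}N'\Sigma^{1/2}$. In an orthonormal eigenbasis $(e_k)$ of $A+B$,
$$
\operatorname{tr}\Big(\frac{A+B}2\Big)^{1/2}=\sum_k\sqrt{\frac{\|A^{1/2}e_k\|^2+\|B^{1/2}e_k\|^2}2}\ \ge\ \sum_k\frac{\langle e_k,A^{1/2}e_k\rangle+\langle e_k,B^{1/2}e_k\rangle}2 .
$$
So $f_\Sigma$ is midpoint concave, and the continuous function $\phi_\Sigma$ is convex. Equality forces $A^{1/2}e_k=B^{1/2}e_k$ for all $k$, hence $N=N'$ if $\Sigma$ is injective.

Take $z=(N+N')/2\in\mathbb K$. If $N\ne N'$, the strict inequality follows from the above. If $N=N'$, it follows from $\operatorname{tr}N<(\tau+\tau')/2$. ∎

Assume the hypotheses of Theorem A. Write $\phi=\phi_\Sigma$ and $r=r(\Sigma)$, and let $\bar\phi_n$ and $\bar r_n$ be their sample averages.

We have $\bar\phi_n(0)=0$ and $\bar\phi_n(N,\tau)\ge\tau-2\bar r_n\sqrt\tau$. Hence $\bar\phi_n$ attains its minimum on $X$. The minimizer is a.s. unique by Lemma 1(c). It lies in $\mathbb K$, since lowering $\tau$ lowers $\phi$. It is therefore $M_n$, and
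$$
\sqrt{\operatorname{tr}M_n}\le2\bar r_n.\tag{3}
$$
It is measurable because $\{M_n\in K\}=\{\min_K\bar\phi_n=\min_X\bar\phi_n\}$ for compact $K$, and both minima can be computed as infima over countable sets.

For $x,y\in X$ and $\lambda\ge0$, put
$$
\Psi_\lambda(x,y)=\mathbb Ee^{\lambda(\phi(y)-\phi(x))},\qquad J(x)=-\log\inf_{y\in X,\ \lambda\ge0}\Psi_\lambda(x,y).
$$
Lemma 1(a) and (E) justify the uses of dominated convergence and differentiation under the expectation below. In particular, $\Psi_\lambda$ is finite and continuous.

Since lowering $\tau$ lowers $\phi$ by a constant, this $J$ agrees with (1) on $\mathbb K$ and is infinite on $X\setminus\mathbb K$. Restricting to $\mathbb K$ thus changes no probability, infimum or sublevel set. By Lemma 1(b), it suffices to prove the LDP in $X$.

## 3. The large deviation principle

**Goodness.** $J$ is a supremum of continuous functions, so it is lower semicontinuous. Taking $y=0$ and $\lambda=\tau^{-1/2}$ gives $J(N,\tau)\ge\sqrt\tau-\log\mathbb Ee^{2r}$. Hence its sublevel sets are compact.

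**Upper bound.** Let $F\subset X$ be closed and let $a<\inf_FJ$. By (3) and Markov's inequality, for large $\rho$,
$$
\mathbb P(M_n\notin X_\rho)\le\big(e^{-\sqrt\rho}\,\mathbb Ee^{2r}\big)^n\le e^{-na}.
$$
For $x\in F\cap X_\rho$, choose $y$ and $\lambda$ with $\Psi_\lambda(x,y)<e^{-a}$. By dominated convergence, $x$ has an open neighborhood $V$ with
$$
\mathbb Ee^{\lambda(\phi(y)-\inf_V\phi)}<e^{-a}.
$$
If $M_n\in V$, then $\sum_{i\le n}(\phi_{\Sigma_i}(y)-\inf_V\phi_{\Sigma_i})\ge0$. Markov's inequality therefore gives $\mathbb P(M_n\in V)\le e^{-na}$. Finitely many such $V$ cover $F\cap X_\rho$, so $\mathbb P(M_n\in F)=O(e^{-na})$. This proves the upper bound.

**Consistency.** *If $y$ minimizes $\mathbb E\phi$ on $X$, then $M_n\to y$ in probability.*

Indeed, for $x\ne y$, Lemma 1(c) gives $\mathbb E[\phi(y)-\phi(x)]<0$. So $\Psi_\lambda(x,y)<1$ for small $\lambda>0$, and $J(x)>0$. By goodness, $J$ has a positive infimum outside any open neighborhood of $y$. Now apply the upper bound.

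**Lower bound.** Let $U$ be open and let $x\in U$ have $J(x)<\infty$. We may assume that $\bar U$ is compact.

*Step 1: choose $\lambda$.* For $y\ne x$ we have $\mathbb P(\phi(y)>\phi(x))>0$. Otherwise, the point $z$ of Lemma 1(c) would satisfy $\phi(z)<\phi(x)$ a.s. Then $\Psi_\lambda(x,z)\to0$ as $\lambda\to\infty$, contradicting $J(x)<\infty$.

The open sets $\{y:\Psi_\lambda(x,y)>1\}$ therefore cover the compact set $\partial U$. They increase with $\lambda$ by Jensen's inequality. Fix $\lambda>0$ such that $\Psi_\lambda(x,\cdot)>1$ on $\partial U$.

*Step 2: tilt.* Let $y$ minimize $\Psi_\lambda(x,\cdot)$ over $\bar U$, and let $\psi$ be the minimum. Then $e^{-J(x)}\le\psi\le\Psi_\lambda(x,x)=1$, so $y\in U$. Define the probability measure
$$
dQ=\psi^{-1}e^{\lambda(\phi(y)-\phi(x))}\,dP .
$$
By Lemma 1(a), $Q$ also satisfies the hypotheses of Theorem A. For $w\in X$ and small $s>0$, minimality of $y$ and convexity of $\phi$ give
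$$
\psi\le\Psi_\lambda\big(x,(1-s)y+sw\big)\le\psi\,\mathbb E_Qe^{s\lambda(\phi(w)-\phi(y))}.
$$
Differentiating the right side at $s=0$ gives $\mathbb E_Q\phi(w)\ge\mathbb E_Q\phi(y)$. So $y$ minimizes $\mathbb E_Q\phi$ on $X$.

*Step 3: change measure.* For $\varepsilon>0$, let
$$
A_n=\{M_n\in U,\ \bar\phi_n(y)-\bar\phi_n(x)\le\varepsilon\}.
$$
Since $\mathbb E_Q[\phi(y)-\phi(x)]\le0$, consistency for $Q$ and the weak law of large numbers give $Q^{\otimes n}(A_n)\to1$. Also,
$$
\mathbb P(M_n\in U)\ge\psi^n\int_{A_n}e^{-n\lambda(\bar\phi_n(y)-\bar\phi_n(x))}\,dQ^{\otimes n}\ge e^{-n(J(x)+\lambda\varepsilon)}\,Q^{\otimes n}(A_n).
$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the lower bound. ∎

## 4. Identification of the rate function

Fix $M\in\mathbb K_+$ and work in an orthonormal eigenbasis of $M$, with eigenvalues $m_i>0$. Elements of $\mathbb S_M$ are then symmetric matrices, with $\langle A,B\rangle_M=\sum_{i,j}m_jA_{ij}B_{ij}$. The symmetric matrices with finitely many nonzero entries form a dense subspace $\mathcal F$.

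Put $G=(M^{1/2}\Sigma M^{1/2})^{1/2}$, so that $\operatorname{tr}G=f_\Sigma(M)\le r(M)r(\Sigma)$. The entries of $t_M^\Sigma$ are $G_{ij}/\sqrt{m_im_j}$, and therefore
$$
\|t_M^\Sigma\|_M^2=\sum_i(G^2)_{ii}/m_i=r(\Sigma)^2 .
$$
By (E), the expression maximized in $I_P(M)$ is continuous in $A$, so we may restrict to $A\in\mathcal F$. For such $A$,
$$
\langle A,t_M^\Sigma-I\rangle_M=\operatorname{tr}D(M-G),\qquad D_{ij}=-\frac{m_i+m_j}{2\sqrt{m_im_j}}\,A_{ij}.
$$
The map $A\mapsto D$ is a bijection of $\mathcal F$. Hence
$$
I_P(M)=-\log\inf_{D\in\mathcal F}\mathbb Ee^{\operatorname{tr}D(M-G)}.\tag{4}
$$

For $D\in\mathcal F$ with $D\succeq-I$, put $N_D=M^{1/2}(I+D)M^{1/2}$. We claim that
$$
\operatorname{tr}D(M-G)\ \le\ \phi(N_D)-\phi(M)\ \le\ \operatorname{tr}D(M-G)+\|D\|^2\operatorname{tr}G.\tag{5}
$$
Let $B=(I+D)^{1/2}$. By (2), $f_\Sigma(N_D)=\|\Sigma^{1/2}M^{1/2}B\|_1=\|GB\|_1$. So the middle term of (5) equals $\operatorname{tr}DM+2\operatorname{tr}G-2\|GB\|_1$. The claim follows from
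$$
2\|GB\|_1\le\|G^{1/2}\|_2^2+\|G^{1/2}B\|_2^2=\operatorname{tr}G(2I+D)
$$
and
$$
2\|GB\|_1\ge2\operatorname{tr}GB\ge\operatorname{tr}G(2I+D-D^2).
$$
The last step uses $2\sqrt{1+d}\ge2+d-d^2$ for $d\ge-1$.

The operators $N_D$ are dense in $\mathbb K$. Indeed, let $\pi_k$ be the projection onto the first $k$ basis vectors. Then $\pi_kN\pi_k+(I-\pi_k)M$ has the form $N_D$ and tends to $N$ in $X$. So we may restrict (1) to $N=N_D$. The left inequality of (5), multiplied by $\lambda$, and (4) then give $J(M)\le I_P(M)$.

Conversely, let $D\in\mathcal F$ and $\lambda>\|D\|$. The right inequality of (5) gives
$$
e^{-J(M)}\le\Psi_\lambda(M,N_{D/\lambda})\le\mathbb E\exp\big(\operatorname{tr}D(M-G)+\lambda^{-1}\|D\|^2\operatorname{tr}G\big).
$$
Letting $\lambda\to\infty$ and using (4) gives $J(M)\ge I_P(M)$. This completes the proof of Theorem A. ∎

## 5. Restricting to injective covariances

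**Lemma 2.** *Let $\Sigma\in\mathbb K_+$ and $M\in\mathbb K$, with $M\preceq\kappa^2\Sigma$ for some $\kappa>0$. Suppose $Mh=0$ for a unit vector $h$. Then*
$$
\Delta_s:=s^{-2}\big(\phi_\Sigma(M+s^2hh^*)-\phi_\Sigma(M)\big)
$$
*is at most $1$ and tends to $-\infty$ as $s\downarrow0$.*

*Proof.* Let $H=(\Sigma^{1/2}M\Sigma^{1/2})^{1/2}$. The square root is operator monotone, so $H\preceq\kappa\Sigma$. Hence $H=\Sigma^{1/2}S\Sigma^{1/2}$ for a bounded $S\succeq0$. Squaring and cancelling the outer factors $\Sigma^{1/2}$ gives $M=S\Sigma S$. Therefore $Sh=0$.

Put $g=\Sigma^{1/2}h$. Then $f_\Sigma(M+s^2hh^*)=\operatorname{tr}(H^2+s^2gg^*)^{1/2}$, which is the trace norm of $[H,\ sg]:\mathcal H\oplus\mathbb R\to\mathcal H$. For a unit vector $u$, test this norm against the contraction $[I-(1-\cos\theta)uu^*,\ (\sin\theta)u]$. We get
$$
f_\Sigma(M+s^2hh^*)\ge f_\Sigma(M)-(1-\cos\theta)\langle u,Hu\rangle+s\sin\theta\,\langle u,g\rangle .
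$$
Taking $\theta=0$ gives $\Delta_s\le1$. Taking $\theta=\alpha s$ gives
$$
\limsup_{s\downarrow0}\Delta_s\le1+\langle w,Sw\rangle-2\langle w,h\rangle,\qquad w=\alpha\Sigma^{1/2}u .
$$
Such $w$ are dense, so the inequality holds for every $w\in\mathcal H$. Take $w=\beta h$ and let $\beta\to\infty$. ∎

**Lemma 3.** *Under* (R), $M_n\preceq\big(\frac1n\sum_{i\le n}\sqrt{C(\Sigma_i)}\big)^2R$ *a.s.*

*Proof.* Let $W=M_n^{1/2}$. Choose contractions $U_i$ with $f_{\Sigma_i}(M_n)=\operatorname{tr}(U_i^*\Sigma_i^{1/2}W)$, and put $V=\frac1n\sum_i\Sigma_i^{1/2}U_i$. By (2), $f_{\Sigma_i}(VV^*)\ge\operatorname{tr}(U_i^*\Sigma_i^{1/2}V)$. Hence
$$
\bar\phi_n(VV^*)\le-\|V\|_2^2=\bar\phi_n(M_n)-\|W-V\|_2^2 .
$$
Minimality forces $W=V=V^*$. Thus $\|M_n^{1/2}h\|\le\frac1n\sum_i\|\Sigma_i^{1/2}h\|$ for all $h$, which gives the claim. ∎

**Proof of Theorem B(a).** By Lemma 3 and (R), $M_n$ is a.s. dominated by a multiple of each $\Sigma_i$. If it were singular, Lemma 2 would contradict its minimality. So $M_n\in\mathbb K_+$ a.s.

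If $J=\infty$ off $\mathbb K_+$, then restricting Theorem A to $\mathbb K_+$ changes no probability, infimum or sublevel set. This gives $(\ast)$.

Conversely, assume $(\ast)$, and let $M$ be singular and $a<\infty$. Some closed ball $B$ of positive radius about $M$ misses the compact set $\{I_P\le a\}$. The lower bound of Theorem A and the upper bound of $(\ast)$ give
$$
-J(M)\le\limsup_n\tfrac1n\log\mathbb P(M_n\in B)\le-a .
$$
Hence $J(M)=\infty$. ∎

**Proof of Theorem B(b).** Suppose $J(M)<\infty$. The set $\{N:N\not\preceq\kappa^2R\}$ is open. By Lemma 3 and Markov's inequality, it contains $M_n$ with probability at most $(e^{-\varepsilon\kappa}\,\mathbb Ee^{\varepsilon\sqrt{C(\Sigma)}})^n$. The lower bound of Theorem A therefore forces $M\preceq\kappa^2R$ for large $\kappa$.

If $M$ were singular, Lemma 2 would apply for almost every $\Sigma$. Dominated convergence would give $e^{-J(M)}\le\mathbb Ee^{\Delta_s}\to0$, a contradiction. Now apply (a).

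In finite dimensions, take $R=I$, $c(\Sigma)=\lambda_{\min}(\Sigma)$ and $C(\Sigma)=\operatorname{tr}\Sigma$. The moment condition then follows from (E). ∎

## 6. Proof of Theorem B(c)

### A singular covariance with finite rate

Let $\mathcal H=\ell^2$, with standard basis $(e_k)_{k\ge1}$. Put $v_0=d_0=0$ and, for $l\ge1$,
$$
v=\sum_{k\ge1}2^{-k}e_k,\qquad v_l=\sum_{k\le l}2^{-k}e_k,\qquad d_l=2^le_l-2^{l+1}e_{l+1}.
$$
Then $\langle d_l,v\rangle=0$ and $\langle d_l,v_m\rangle=\delta_{lm}$ for $l,m\ge1$. Define
$$
T=\sum_{l\ge1}2^{-l}v_lv_l^*,\qquad Ye_k=4^{-k}\big(d_k-\tfrac12d_{k-1}\big),\qquad \Lambda=\operatorname{diag}(16^{-k}).
$$
The operator $T$ is bounded and non-negative, and $Td_l=2^{-l}v_l$. It follows that
$$
TY=\Lambda,\qquad Y^*v=0 .
$$
The matrix $Y$ is tridiagonal with positive diagonal, and the entries in its $i$-th row are $O(2^{-i})$. In particular, $Y$ is Hilbert–Schmidt.

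Let $L=(I+T)^{-1/2}$ and set
$$
M=L^{-1}YY^*L^{-1},\qquad T_i=L(T+2^ie_ie_i^*)L,\qquad S_i=T_iMT_i,\qquad P=\sum_{i\ge1}p_i\delta_{S_i},
$$
where $p_i=511\cdot512^{-i}$. The covariance $M$ is singular, since $MLv=0$.

*The hypotheses hold.* We have $S_i=V_iV_i^*$, where
$$
V_i=L(\Lambda+2^ie_ie_i^*Y)=L\Lambda B_i,\qquad B_i=I+32^ie_ie_i^*Y .
$$
The first expression shows that $\sup_i\|V_i\|_2<\infty$. So $P$ has bounded support and (E) holds.

The rank-one perturbation $B_i$ of the identity is invertible, because $1+32^iY_{ii}>0$. Also $\|B_i\|=O(16^i)$. With $R=L\Lambda^2L\in\mathbb K_+$, we get
$$
\|B_i^{-1}\|^{-2}R\preceq S_i\preceq\|B_i\|^2R,\qquad \sum_ip_i\|B_i\|^2<\infty .
$$
So (R) holds.

*The rate at $M$ is finite.* Each $T_i$ is bounded and non-negative. By (2),
$$
2f_{S_i}(N)=2\|M^{1/2}T_iN^{1/2}\|_1\le\operatorname{tr}T_iM+\operatorname{tr}T_iN,
$$
with equality at $N=M$. Moreover, $\sum_i2^{-i}T_i=L(T+I)L=I$ strongly. Hence $\sum_i2^{-i}\phi_{S_i}(N)\ge-\operatorname{tr}M$, with equality at $N=M$.

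For all $N\in\mathbb K$ and $\lambda\ge0$, Jensen's inequality now gives
$$
\log\Psi_\lambda(M,N)\ge\sum_i2^{-i}\Big(\lambda\big[\phi_{S_i}(N)-\phi_{S_i}(M)\big]+\log(2^ip_i)\Big)\ge\sum_i2^{-i}\log(2^ip_i)>-\infty .
$$
Thus $J(M)<\infty$, and $(\ast)$ fails by Theorem B(a).

### Failure of the upper bound on $\mathbb K_+$

Keep $P$, $M$ and $J$ as above. Let $\xi_1,\xi_2,\dots$ be i.i.d., uniform on $\{1,2\}$ and independent of $\Sigma$. Let $P'$ be the law of $\Sigma\oplus\operatorname{diag}(4^{-k}\xi_k^2)$ on $\ell^2\oplus\ell^2$. It has bounded support and satisfies (R).

By uniqueness, its empirical barycenter $M_n'$ commutes with the reflection in each coordinate of the second summand. Since $\Pi^2$ is additive over diagonal blocks,
$$
M_n'=M_n\oplus\operatorname{diag}(4^{-k}\bar\xi_{n,k}^{\,2}),
$$
where $\bar\xi_{n,k}$ is the sample mean of the $n$ copies of $\xi_k$.

Almost surely, $\bar\xi_{n,k}=1$ for infinitely many $k$. In the definition of $I_{P'}(M'_n)$, take $A=0\oplus(-\mu\sum_k4^ke_ke_k^*)$, with the sum over $m$ such indices. This gives
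$$
I_{P'}(M_n')\ge-m\log\mathbb Ee^{-\mu(\xi_1-1)}\longrightarrow m\log2\qquad(\mu\to\infty).
$$
Since $m$ is arbitrary, $I_{P'}(M_n')=\infty$ a.s.

By the lower bound of Theorem A for $P$ and inner regularity, there are $n_j\uparrow\infty$ and compact sets
$$
K_j\subset\{N\oplus\Gamma\in\mathbb K_+:\ \Pi(N,M)<1/j,\ I_{P'}(N\oplus\Gamma)=\infty\}
$$
with $\mathbb P(M'_{n_j}\in K_j)\ge e^{-n_j(J(M)+1)}$.

Let $F=\bigcup_jK_j$. A limit point of $F$ outside $F$ has first block $M$, so it is singular. Hence $F$ is closed in $\mathbb K_+$. However,
$$
\limsup_n\tfrac1n\log\mathbb P(M_n'\in F)\ge-J(M)-1>-\infty=-\inf_FI_{P'} .
$$
So the upper bound in $(\ast)$ fails for $P'$. ∎
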